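\documentclass[10pt, reqno]{amsart}
\numberwithin{equation}{section}
\usepackage{amssymb, cite}
\usepackage{hyperref}

\newcommand{\qtq}[1]{\quad\text{#1}\quad}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\sgn}{sgn}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[Klein--Gordon recovery]{Recovery of a general nonlinearity from the Klein--Gordon scattering map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} We prove that the scattering map of the nonlinear Klein--Gordon equation determines the nonlinearity in dimensions one, two, and three. No analyticity, parity, or sign condition is imposed. In one dimension we also find exactly which part of the nonlinearity is determined at a given small energy.
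\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the inverse scattering problem for
\begin{equation}\label{kg}
(\partial_t^2-\Delta+1)u+F(t,x,u)=0,\quad (t,x)\in\R\times\R^d,\quad d\in\{1,2,3\}.
\end{equation}
We ask whether the map $S$ that sends the incoming free wave to the outgoing one determines $F$.

The question goes back to Morawetz and Strauss \cite{MS}, who recovered the coupling constant from the small-amplitude behavior of $S$. Weder \cite{Weder1, Weder2} recovered nonlinearities given by power series with $x$-dependent coefficients, together with a linear potential. Sasaki \cite{Sasaki} reconstructed the derivatives at $u=0$ of a smooth nonlinearity in two dimensions. These arguments send the amplitude to zero, so they cannot distinguish two nonlinearities with the same expansion at $u=0$. To our knowledge, the problem for a general $F$ has remained open in each dimension.

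More is known for other equations. Killip, Murphy, and Visan \cite{KMV1, KMV2} determined general Schr\"odinger nonlinearities. S\'a Barreto, Uhlmann, and Wang \cite{SBUW} and Hu, Killip, and Visan \cite{HKV} treated quintic-type wave equations in three dimensions. The method of \cite{KMV1, KMV2, HKV} is to concentrate a wave of fixed amplitude until the Born approximation becomes exact, and then to solve a deconvolution problem.

Our starting point is \cite{Murphy}, which builds on \cite{EW, Watanabe}. There, highly boosted Schr\"odinger data are used in two ways. They are small in a suitable spacetime norm, so they scatter without any sign condition on the nonlinearity. In addition, the leading term in their scattering is an X-ray transform. We use both ideas, with Lorentz boosts in place of Galilean ones.

We first show that for $d\in\{2,3\}$, the restriction of $S$ to an arbitrarily small ball in the energy space determines $F$. Here $u$ may be vector-valued, $F$ need only be measurable in $(t,x)$, and the growth of $F$ may range from mass-critical to energy-critical. We take the concentration step from \cite{KMV1, HKV}. In place of deconvolution, we test against a nearly plane wave, which produces an integral over a null plane.

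The main difficulty is the case $d=1$, where we take $F=F(u)$. On the line, concentration does not weaken the nonlinearity: a concentrated travelling pulse is just a Lorentz boost of a wide one. Moreover, solutions of small energy have small amplitude. We proceed in two steps.

The first step determines $F$ near zero. We send a boosted probe through a \emph{nonlinear} solution $u$ and measure the integral of $F'(u)$ along a light ray. We choose $u$ so that its restriction to this ray saturates Bogomolny's inequality \cite{Bog}. Energy conservation then keeps $u$ within the range of amplitudes that we are measuring, which lets us absorb the error. The second step reaches all amplitudes. A superposition of many differently boosted waves can have large amplitude and still be small in $L^5_{t,x}$, and we show that such data scatter. Colliding two further boosted waves at the peak enlarges the interval on which $F$ is known. Linearization about a nonzero solution is due to Isakov \cite{Isakov} and was used for scattering in \cite{SBUW}. The use of colliding waves to isolate a point of spacetime goes back to \cite{KLU}.

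The results are arranged as follows:
\begin{itemize}
\item Theorem~\ref{T:small} - the standard small-energy scattering theory;
\item Theorem~\ref{T:boosted} - scattering for $d=1$ for data of any amplitude and energy that are small in $L^5_{t,x}$;
\item Theorem~\ref{T:23} - recovery of $F(t,x,u)$ for $d\in\{2,3\}$;
\item Theorem~\ref{T:1small} - the exact information contained in $S$ at small energy for $d=1$;
\item Theorem~\ref{T:1all} - recovery of $F$ on all of $\R$ for $d=1$, with no condition on its growth or sign.
\end{itemize}

For recent work on related recovery problems, see \cite{CKMV, MZ, Sun} in the Schr\"odinger setting and \cite{CMS, SBS} for wave equations with spatially localized nonlinearities.

\section{Preliminaries}

Implicit constants may depend on the nonlinearities under discussion. We set $\Box=\partial_t^2-\Delta$, $z=(t,x)$, and
\[
\|u(t)\|_\E^2=\|u(t)\|_{L^2}^2+\|\nabla u(t)\|_{L^2}^2+\|\partial_tu(t)\|_{L^2}^2.
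\]
A \emph{free wave} is a solution of $(\Box+1)v=0$ for which the conserved norm $\|v\|_\E$ is finite.

We call $F$ \emph{admissible} in the following cases.
\begin{itemize}
\item If $d\in\{2,3\}$, then $F:\R^{1+d}\times\R^n\to\R^n$ is measurable, $F(z,0)=0$, and
\begin{equation}\label{adm}
|F(z,s)-F(z,s')|\lesssim\sum_{a\in\{a_0,a_1\}}(|s|+|s'|)^{a-1}|s-s'|
\end{equation}
uniformly in $z$. Here $a_0=1+\frac4d$. We take $a_1=5$ if $d=3$, and any $a_1\in[3,\infty)$ if $d=2$.
\item If $d=1$, then $F\in C^2(\R;\R)$ depends only on $u$, $F(0)=F'(0)=0$, and $F''(s)=O(|s|^3)$ as $s\to0$.
\end{itemize}
We define
\[
X=\begin{cases}L_t^{a_0}L_x^{2a_0}\cap L_t^{a_1}L_x^{2a_1}& d\in\{2,3\},\\ L_t^4L_x^\infty & d=1,\end{cases}\qquad \|u\|_Y=\|u\|_X+\sup_t\|u(t)\|_\E.
\]

\begin{theorem}[Strichartz estimates, \cite{GV, NS}] On any time interval containing $t_0$,
\begin{equation}\label{str}
\|u\|_Y\lesssim\|u(t_0)\|_\E+\|(\Box+1)u\|_{L_t^1L_x^2}.
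\end{equation}
\end{theorem}

H\"older's inequality gives
\begin{equation}\label{nl}
\|F(u)-F(\tilde u)\|_{L_t^1L_x^2}\lesssim\begin{cases}\sum_a(\|u\|_X+\|\tilde u\|_X)^{a-1}\|u-\tilde u\|_X& d\in\{2,3\},\\ (\|u\|_X+\|\tilde u\|_X)^4\|u-\tilde u\|_{L_t^\infty L_x^2}& d=1.\end{cases}
\end{equation}
For $d=1$ the constant depends on a bound for $u$ and $\tilde u$ in $L^\infty_{t,x}$. We also record that if $\phi_j\in Y$ and $(\Box+1)\phi_j=N_j\in L_t^1L_x^2$, then
\begin{equation}\label{wr}
\frac{d}{dt}\int\bigl(\phi_1\cdot\partial_t\phi_2-\phi_2\cdot\partial_t\phi_1\bigr)\,dx=\int\bigl(\phi_1\cdot N_2-\phi_2\cdot N_1\bigr)\,dx.
\end{equation}

\subsection{Boosted waves on the line} For $d=1$ we use the null coordinates $\alpha=\frac{t-x}2$ and $\beta=\frac{t+x}2$. The Lorentz boosts $(\alpha,\beta)\mapsto(\rho\alpha,\beta/\rho)$ preserve area and commute with $\Box=\partial_\alpha\partial_\beta$. Given $t_0$, we write
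\[
\mathcal{D}N(t,x)=\tfrac12\int_{t_0}^t\int_{|x-y|<|t-s|}J_0\bigl(\sqrt{(t-s)^2-(x-y)^2}\bigr)N(s,y)\,dy\,ds
\]
for the solution of $(\Box+1)w=N$ with zero Cauchy data at time $t_0$.

\begin{lemma}\label{L:kernel} Uniformly in $t_0$, we have $\|\mathcal{D}N\|_{L^\infty_{t,x}}\leq\|N\|_{L^1_{t,x}}$ and $\|\mathcal{D}N\|_{L^5_{t,x}}\lesssim\|N\|_{L^{21/20}_{t,x}}$.
\end{lemma}

\begin{proof} The first bound holds because $|J_0|\leq1$. For the second, note that $t^2-x^2=4\alpha\beta$ and $|J_0(r)|\lesssim\langle r\rangle^{-1/2}$. Thus the kernel is dominated by $|\alpha|^{-\gamma}|\beta|^{-\gamma}$ with $\gamma=\frac{26}{105}<\frac14$. Since $\frac{20}{21}+\gamma-1=\frac15$, we may apply the Hardy--Littlewood--Sobolev inequality in $\alpha$ and then in $\beta$.
\end{proof}

Our basic building block is
\[
p(\alpha,\beta)=\frac1\pi\int_\R\cos(e^\theta\alpha+e^{-\theta}\beta)\sech\theta\,d\theta.
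\]

\begin{lemma}\label{L:p} The function $p$ and its boosts are free waves. Moreover, $p$ is continuous, tends to zero at infinity, belongs to $L^5(\R^2)$, and satisfies
\[
|p|\leq1,\quad p(\alpha,0)=e^{-|\alpha|},\quad p(0,\beta)=e^{-|\beta|}.
\]
For every $B\in\R$ and $\eps>0$ there is a free wave $v_0$ with
\begin{equation}\label{v0}
v_0(0,0)=B,\quad\|v_0\|_{L^\infty_{t,x}}\leq|B|,\quad\|v_0\|_{L^5_{t,x}}\leq\eps.
\end{equation}
\end{lemma}

\begin{proof} The phase equals $t\cosh\theta-x\sinh\theta$, and a boost translates the amplitude in $\theta$. In the variable $\xi=\sinh\theta$ the amplitude is $O(\langle\xi\rangle^{-2})$, so the energy is finite. The bound $|p|\leq1$ follows from $\int\sech\theta\,d\theta=\pi$. The two traces follow from the substitutions $k=e^{\pm\theta}$.

Next, decompose the integral by a smooth partition of unity into pieces supported in $|\theta-j|\leq1$, $j\in\mathbb{Z}$. After a boost, the $j$th piece is an integral over $|\theta|\leq1$ whose amplitude is $O(e^{-|j|})$ in $C^1$. On this interval the first two derivatives of the phase have combined size comparable to $|z|$. By van der Corput's lemma, the boosted piece is $O(e^{-|j|}\langle z\rangle^{-1/2})$. The series therefore converges in $L^5(\R^2)$ and in $C_0(\R^2)$.

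Finally, let $v_0=\frac BM\sum_{j=1}^Mp(\rho^j\alpha,\rho^{-j}\beta)$. The first two properties in \eqref{v0} are clear. We can approximate $p$ in $L^5$ by a function compactly supported in $\{\alpha\beta\neq0\}$, whose boosts have disjoint supports for large $\rho$. Hence $\|v_0\|_{L^5}\to|B|M^{-4/5}\|p\|_{L^5}$ as $\rho\to\infty$. It suffices to choose $M$ large and then $\rho$ large.
\end{proof}

\subsection{Waves with prescribed values on a null plane} Let $d\in\{2,3\}$ and write $\xi=(\xi_1,\xi')$. Suppose that
\begin{equation}\label{fclass}
f:\R^d\to\R^n,\qquad\hat f\in C_c^\infty(\{k_1\neq0\}).
\end{equation}
We can write $f=\Re\int_{k_1<0}e^{ik\cdot x}b(k)\,dk$. The map $\xi\mapsto k=(\xi_1-|\xi|,\xi')$ is a diffeomorphism from the complement of the ray $\{\xi_1\geq0,\ \xi'=0\}$ onto $\{k_1<0\}$. Define the amplitude $A$ by $A(\xi)\,d\xi=b(k)\,dk$. It is smooth and compactly supported away from that ray. For $0\leq\lambda\leq\frac12$, set
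\[
\omega_\lambda(\xi)=\sqrt{\lambda^2+|\xi|^2},\qquad V^\lambda(t,x)=\Re\int e^{i(x\cdot\xi-t\omega_\lambda(\xi))}A(\xi)\,d\xi.
\]
Fix also $\gamma\in C_c^\infty((0,\infty))$ and $\chi\in C_c^\infty(\R^{d-1})$ with $\int\chi=1$. For $\lambda>0$, put $R=\log\frac1\lambda$ and
\[
\Psi^\lambda(t,x)=\int e^{i(x\cdot\xi-t\omega_\lambda(\xi))}\gamma(\xi_1)R^{d-1}\chi(R\xi')\,d\xi.
\]
Both functions solve $(\Box+\lambda^2)\phi=0$. As $\lambda\to0$, we have locally uniformly
\[
V^\lambda\to V^0\qtq{and}\Psi^\lambda\to g(x_1-t),\qtq{where}g(y)=\int e^{iy\xi_1}\gamma(\xi_1)\,d\xi_1.
\]

\begin{lemma}\label{L:plane} For small $\lambda>0$, the following hold, with constants independent of $\lambda$.
\begin{itemize}
\item[(i)] $\int|\partial_tV^\lambda|^2+|\nabla V^\lambda|^2+\lambda^2|V^\lambda|^2\,dx=\|\nabla f\|_{L^2}^2+O(\lambda^2)$.
\item[(ii)] $\int_\R\|V^\lambda(t)\|_{L^{2a}}^a\,dt\lesssim_a R$ for $a\geq a_0$, and $\|\Psi^\lambda(t)\|_{L^2}\lesssim R$.
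\item[(iii)] $|V^\lambda(z)\Psi^\lambda(z)|\lesssim_N\langle z\rangle^{-N}$ for every $N$.
\item[(iv)] The functions $f_\tau(x)=V^0(x_1+\tau,x)$ depend continuously on $\tau$ in $L^2\cap L^\infty$. They satisfy $f_0=f$, $\|f_\tau\|_{L^2}=\|f\|_{L^2}$, and $\|f_\tau\|_{L^\infty}\to0$ as $|\tau|\to\infty$.
\end{itemize}
\end{lemma}

\begin{proof} The left side of (i) equals $(2\pi)^d\int\omega_\lambda^2|A|^2\,d\xi$. We have $dk=\frac{|k_1|}{|\xi|}d\xi$ and $|k|^2=2|k_1||\xi|$. Thus
\[
(2\pi)^d\int|\xi|^2|A|^2\,d\xi=\tfrac12(2\pi)^d\int|k|^2|b|^2\,dk=\|\nabla f\|_{L^2}^2,
\]
which gives (i).

The frequency-localized dispersive estimate for the Klein--Gordon equation (see \cite{NS}) states, after rescaling, that
\begin{equation}\label{disp}
\|V^\lambda(t)\|_{L^\infty}\lesssim\langle t\rangle^{-\frac{d-1}2}\langle\lambda^2t\rangle^{-\frac12}.
\end{equation}
Since $\|V^\lambda\|_{L^{2a}}^a\leq\|V^\lambda\|_{L^\infty}^{a-1}\|V^\lambda\|_{L^2}$ and $\frac{(d-1)(a-1)}2\geq1$, we obtain the first bound in (ii). The second follows from Plancherel's theorem.

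For $|x|\geq2|t|$, nonstationary phase gives $|V^\lambda|\lesssim_N\langle x\rangle^{-N}$. As $V^\lambda$ and $\Psi^\lambda$ are uniformly bounded, it remains to prove decay in $t$ in order to obtain (iii). There is $\theta>0$ such that $\xi_1/\omega_\lambda\leq1-3\theta$ on the support of $A$. For small $\lambda$, we have $\xi_1/\omega_\lambda\geq1-\theta$ on the support of the amplitude of $\Psi^\lambda$. The $\xi_1$-derivative of the phase is $x_1-t\xi_1/\omega_\lambda$. It has modulus at least $\theta|t|$ in the integral for $V^\lambda$ if $|x_1-t|\leq2\theta|t|$, and in the integral for $\Psi^\lambda$ otherwise. Repeated integration by parts in $\xi_1$, which costs no power of $R$, proves (iii).

Finally, $f_\tau=\Re\int_{k_1<0}e^{ik\cdot x}e^{-i\tau|\xi(k)|}b(k)\,dk$. This gives all of (iv) except the decay, which follows from \eqref{disp} and the bound for $|x|\geq2|t|$.
\end{proof}

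\section{The Direct Problem}

A \emph{scattering solution} is a global solution $u\in C_tH^1_x\cap C^1_tL^2_x$ of \eqref{kg} with $\|u\|_Y<\infty$. By \eqref{nl}, such a solution has $F(u)\in L_t^1L_x^2$. Hence there are free waves $u_\pm$ with
\[
\lim_{t\to\pm\infty}\|u(t)-u_\pm(t)\|_\E=0.
\]
The wave $u_-$ determines $u$. To see this, split $\R$ into finitely many intervals on which the $X$-norms of two such solutions are small, and apply \eqref{str} and \eqref{nl} on each in turn. We define the scattering map by $Su_-=u_+$. Its domain is the set of incoming waves of scattering solutions.

\begin{theorem}\label{T:small} Let $F$ be admissible. There is $\eta_0>0$ such that every free wave $v$ with $\|v\|_\E\leq\eta_0$ is the incoming wave of a scattering solution $u$. The map $v\mapsto u$ is Lipschitz into $Y$, and $\|u\|_Y\lesssim\|v\|_\E$. The same holds if $u$ is instead required to have the Cauchy data of $v$ at $t=0$.

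If $d\in\{2,3\}$ and $v=u_-$, then
\begin{equation}\label{born}
\|F(u)-F(v)\|_{L_t^1L_x^2}\lesssim\mu(v)^{1+\kappa},
\end{equation}
where $\mu(v)=\sum_{a\in\{a_0,a_1\}}\|v\|_{L_t^aL_x^{2a}}^a$ and $\kappa=\frac{a_0-1}{a_1}$.
\end{theorem}

\begin{proof} By \eqref{str} and \eqref{nl}, the Duhamel map based at $t=-\infty$ or at $t=0$ is a contraction on a small ball in $Y$. This proves the first part. For $d\in\{2,3\}$, the same estimates give
\[
\|u-v\|_X\lesssim\|F(v)\|_{L_t^1L_x^2}+\eta_0^{a_0-1}\|u-v\|_X,
\]
so that $\|u-v\|_X\lesssim\mu(v)$. It follows that $\|u\|_X+\|v\|_X\lesssim\mu(v)^{1/a_1}$, and \eqref{nl} yields \eqref{born}.
\end{proof}

For the rest of this section we take $d=1$. Solutions then conserve the energy
\[
E(u)=\int\tfrac12u_t^2+\tfrac12u_x^2+U(u)\,dx,\qtq{where}U(s)=\tfrac12s^2+\int_0^sF.
\]
For a scattering solution, $\|u(t)\|_{L^\infty}\to0$ along a sequence $t\to-\infty$, and so $E(u)=\frac12\|u_-\|_\E^2$.

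The next result applies to the superpositions of boosted waves in Lemma~\ref{L:p}. Its smallness condition is Lorentz invariant and does not restrict the energy.

\begin{theorem}\label{T:boosted} Let $F$ be admissible and $L>0$. There is $\eta(L)>0$ with the following property. Suppose that $t_0\in\R$ and that $v$ is a free wave with $\|v\|_{L^\infty_{t,x}}\leq L$ and $\|v\|_{L^5_{t,x}}\leq\eta(L)$. Then the solution $u$ of \eqref{kg} with the Cauchy data of $v$ at time $t_0$ is a scattering solution, and
\begin{equation}\label{close}
\|u-v\|_{L^\infty_{t,x}}\lesssim_L\|v\|_{L^5_{t,x}}^5.
\end{equation}
\end{theorem}

\begin{proof} Consider the set
\[
\{u:\ \|u-v\|_{L^5_{t,x}}\leq\|v\|_{L^5_{t,x}},\ \|u-v\|_{L^\infty_{t,x}}\leq1\},
\]
which is complete in the $L^5_{t,x}$ metric. Suppose that $u$ and $\tilde u$ each belong to this set or vanish. By H\"older's inequality and interpolation between $L^5$ and $L^\infty$,
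\[
\|F(u)-F(\tilde u)\|_{L^{21/20}_{t,x}}\lesssim_L\bigl\||u|+|\tilde u|\bigr\|_{L^{420/79}_{t,x}}^4\|u-\tilde u\|_{L^5_{t,x}}\lesssim_L\|v\|_{L^5_{t,x}}^3\|u-\tilde u\|_{L^5_{t,x}}.
\]
We also have $\|F(u)\|_{L^1_{t,x}}\lesssim_L\|v\|_{L^5_{t,x}}^5$. By Lemma~\ref{L:kernel}, the map $u\mapsto v-\mathcal{D}F(u)$ is a contraction on this set when $\eta(L)$ is small. Its fixed point obeys \eqref{close}. Since $F(u)\in L^2_{t,x}$, it is a global finite-energy solution, and its $Y$-norm is finite on bounded time intervals.

Now $u\in L^6_{t,x}$, so there are times $t_k\to\infty$ with $\|u(t_k)\|_{L^6}\to0$. By conservation of energy, $\|u(t_k)\|_\E$ is bounded. On any interval $[t_k,T]$, \eqref{str} gives
\[
\|u\|_Y\lesssim_L\|u(t_k)\|_\E+\|u\|_{L_t^4L_x^\infty}^2\|u\|_{L^6_{t,x}([t_k,\infty)\times\R)}^3.
\]
For large $k$, a continuity argument bounds the $Y$-norm on $[t_k,\infty)$. Negative times are handled in the same way.
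\end{proof}

We now construct the solutions that we will probe. They have small energy, and hence small amplitude. In this construction we may therefore multiply $F$ by a cutoff equal to one near zero and assume
\begin{equation}\label{cut}
F\in C_c^2(\R)\qtq{and}|F(s)|\leq\tfrac12|s|.
\end{equation}
Then $h=\sqrt{2U}$ is Lipschitz and $h(s)\sim|s|$. Define
\begin{equation}\label{JE}
W(s)=\Bigl|\int_0^sh\Bigr|\qtq{and}J_E=\{s\in\R:\ 2W(s)\leq E\}.
\end{equation}
The set $J_E$ is an interval with endpoints $\pm\sqrt E(1+o(1))$ as $E\to0$, and for small $E$ it does not depend on the cutoff. For any finite-energy solution we have Bogomolny's inequality
\begin{equation}\label{bog}
E(u)\geq\int|u_y(t,y)|\,h(u(t,y))\,dy\geq2W(u(t,x))\qtq{for all}(t,x).
\end{equation}
Thus a solution of energy at most $E$ takes values in $J_E$.

For $b\neq0$, let $f_b$ solve
\[
f_b(0)=b,\qquad f_b'(y)=-\sgn(by)\,h(f_b(y)).
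\]
This function is even, decays exponentially and monotonically on each half-line, and satisfies
\begin{equation}\label{fb}
\int\tfrac12(f_b')^2+U(f_b)\,dy=2W(b).
\end{equation}

\begin{proposition}\label{P:ray} Assume \eqref{cut}. For each small $b\neq0$ there is a scattering solution $u$ such that
\[
u(t,t)=f_b(t)\qtq{for all}t\in\R,\qtq{and}E(u)\leq2W(b).
\]
\end{proposition}

\begin{proof} Choose $f_k\in C_c^\infty(\R)$ converging to $f_b$ in $H^1$, and choose $c_k\uparrow1$. The line $t=c_kx$ is spacelike. Solving the Cauchy problem in a boosted frame, we obtain a global $C^2$ solution $u_k$, compactly supported at each time, with
\[
u_k(c_ky,y)=f_k(y)\qtq{and}\partial_tu_k(c_ky,y)=0.
\]
For any $C^2$ solution, the form $[\frac12u_t^2+\frac12u_x^2+U(u)]\,dx+u_tu_x\,dt$ is closed. Integrating it over the line $t=c_kx$ and using \eqref{fb}, we find
\[
E(u_k)=\int\tfrac12(f_k')^2+U(f_k)\,dy\to2W(b).
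\]

In particular, $\sup_t\|u_k(t)\|_\E$ is bounded, so the $u_k$ are uniformly bounded and equicontinuous on $\R^2$. A subsequence converges locally uniformly to a distributional solution $u\in L_t^\infty\E$ with $u(t,t)=f_b(t)$. As $F(u)\in L_t^\infty L_x^2$, this solution is continuous in the energy space and conserves energy. Weak lower semicontinuity and Fatou's lemma give $E(u)\leq2W(b)$. By Theorem~\ref{T:small}, $u$ is a scattering solution.
\end{proof}

\section{The Inverse Problem}

Throughout this section, $F_1$ and $F_2$ are admissible (with a common $a_1$ if $d=2$). We write $S_1$ and $S_2$ for their scattering maps and set $D=F_1-F_2$.

\begin{theorem}\label{T:23} Let $d\in\{2,3\}$. Suppose that for some $\eta>0$ we have $S_1v=S_2v$ whenever $\|v\|_\E<\eta$. Then $F_1(z,\cdot)=F_2(z,\cdot)$ for almost every $z\in\R^{1+d}$.
\end{theorem}

\begin{proof} We may assume that $\eta$ is small enough for Theorem~\ref{T:small} to apply to both equations. Let $u_j$ be the solution with nonlinearity $F_j$ and incoming wave $v$. Then $\|u_1(t)-u_2(t)\|_\E\to0$ as $t\to\pm\infty$. Applying \eqref{wr} to $u_1-u_2$ and a free wave, we obtain
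\[
\iint[F_1(z,u_1)-F_2(z,u_2)]\,\psi\,dz=0
\]
for every scalar free wave $\psi$, real or complex. By \eqref{born},
\begin{equation}\label{born2}
\Bigl|\iint D(z,v)\,\psi\,dz\Bigr|\lesssim\mu(v)^{1+\kappa}\|\psi\|_{L_t^\infty L_x^2}.
\end{equation}

Almost every $z_0$ is a Lebesgue point of $D(\cdot,s)$ for all $s\in\mathbb{Q}^n$, and hence, by \eqref{adm}, for all $s\in\R^n$. Fix such a point and write $D_0=D(z_0,\cdot)$. Let $f$ satisfy \eqref{fclass} and $\|\nabla f\|_{L^2}<\eta$, and take
\[
v(z)=V^\lambda(\tfrac{z-z_0}\lambda),\qquad\psi(z)=\Psi^\lambda(\tfrac{z-z_0}\lambda).
\]
These are free waves. For small $\lambda$, Lemma~\ref{L:plane} gives
\[
\|v\|_\E<\eta,\quad\mu(v)\lesssim\lambda^{1+\frac d2}\log\tfrac1\lambda,\quad\|\psi\|_{L_t^\infty L_x^2}\lesssim\lambda^{\frac d2}\log\tfrac1\lambda.
\]
The right side of \eqref{born2} is therefore $o(\lambda^{d+1})$. After rescaling, we find
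\[
\lim_{\lambda\to0}\iint D(z_0+\lambda z,V^\lambda(z))\,\Psi^\lambda(z)\,dz=0.
\]
By Lemma~\ref{L:plane}(iii), the integrand is $O(\langle z\rangle^{-d-2})$ uniformly in $\lambda$. On compact sets, $D(z_0+\lambda z,V^\lambda(z))\to D_0(V^0(z))$ in $L^1$, as one sees by approximating $V^0$ uniformly by simple functions. Passing to the limit and substituting $t=x_1+\tau$, we obtain
\[
\int_\R I(\tau)g(-\tau)\,d\tau=0,\qtq{where}I(\tau)=\int_{\R^d}D_0(f_\tau(x))\,dx.
\]

Since $a_0>2$, Lemma~\ref{L:plane}(iv) shows that $I$ is continuous and that
\[
|I(\tau)|\lesssim\|f_\tau\|_{L^\infty}^{a_0-2}\|f\|_{L^2}^2\to0\qtq{as}|\tau|\to\infty.
\]
As $\gamma$ was arbitrary, the distribution $\hat I$ vanishes on $(0,\infty)$. Because $I$ is real, $\hat I$ is then supported at the origin. Thus $I$ is a polynomial that tends to zero, so $I\equiv0$. At $\tau=0$ this reads
\begin{equation}\label{null}
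\int_{\R^d}D_0(f(x))\,dx=0.
\end{equation}

We next extend \eqref{null} to all compactly supported Lipschitz functions $f$ with $\|\nabla f\|_{L^2}<\eta$. Apply to $f$ the Fourier multiplier $\varphi(|k|/m)[1-\varphi(mk_1)]$, where $0\leq\varphi\leq1$ is an even bump function equal to one near zero. The resulting functions satisfy \eqref{fclass} and have gradients no larger than that of $f$ in $L^2$. They are uniformly bounded and converge to $f$ in $L^2$ as $m\to\infty$. Since $|D_0(s)-D_0(s')|\lesssim(|s|+|s'|)|s-s'|$ on bounded sets, \eqref{null} passes to the limit.

Finally, fix $s\in\R^n$. As $d\geq2$, a logarithmic cutoff provides a compactly supported Lipschitz function $f$ with $f(0)=s$ and $\|\nabla f\|_{L^2}<\eta$. For $\ell\geq0$, let $\pi_\ell(y)=\min\{y,0\}+\max\{y-\ell,0\}$. This map pushes $dy$ forward to $dy+\ell\delta_0$. For small $\ell_1,\dots,\ell_d\geq0$, we may apply \eqref{null} to $f(\pi_{\ell_1}(x_1),\dots,\pi_{\ell_d}(x_d))$, which gives
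\[
\int D_0(f(y))\prod_{i=1}^d(dy_i+\ell_i\delta_0)=0.
\]
The left side is a polynomial in $\ell_1,\dots,\ell_d$, and the coefficient of $\ell_1\cdots\ell_d$ is $D_0(s)$. Hence $D_0(s)=0$.
\end{proof}

We turn to $d=1$. We begin with the analogue of the high-velocity limit in \cite{EW, Watanabe, Murphy}, taken here about a nonlinear background.

\begin{proposition}\label{P:xray} Let $d=1$ and let $\|v\|_\E$ be sufficiently small. Let $u_j$ be the solution with nonlinearity $F_j$ and incoming wave $v$. If $S_1=S_2$ in a neighborhood of $v$, then
\[
\int_\R\bigl[F_1'(u_1(t,t))-F_2'(u_2(t,t))\bigr]\,dt=0.
\]
\end{proposition}

\begin{proof} Fix a real Schwartz function $\chi$. For large $\rho$, define the free wave
\[
q_\rho(t)=\Re\bigl[e^{-it\langle\partial_x\rangle}(e^{i\rho x}\chi)\bigr].
\]
Then $\|q_\rho(t)\|_{L^2}\leq\|\chi\|_{L^2}$ and $\|q_\rho\|_\E\lesssim\rho$. Since $\langle\rho+\xi\rangle-\langle\rho\rangle\to\xi$, we have for each fixed $t$ that
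\begin{equation}\label{probe}
\|q_\rho(t)-\cos(\rho x-\langle\rho\rangle t)\chi(x-t)\|_{L^2}\to0\qtq{as}\rho\to\infty.
\end{equation}

Let $\tilde u_j$ be the solution with incoming wave $v+\rho^{-2}q_\rho$. By Theorem~\ref{T:small}, $\|\tilde u_j-u_j\|_Y\lesssim\rho^{-1}$. The function $\phi_j=\rho^2(\tilde u_j-u_j)$ solves
\[
(\Box+1+P_j^\rho)\phi_j=0,\qquad P_j^\rho=\int_0^1F_j'(u_j+\theta(\tilde u_j-u_j))\,d\theta.
\]
On bounded sets we have
\begin{equation}\label{Fprime}
|F_j'(s)-F_j'(s')|\lesssim(|s|+|s'|)^3|s-s'|.
\end{equation}
Thus $P_j^\rho\to P_j:=F_j'(u_j)$ in $L_t^1L_x^\infty$, and $\|P_j^\rho\|_{L_t^1L_x^\infty}\leq\frac12$ for large $\rho$. By hypothesis, $\|\phi_1(t)-\phi_2(t)\|_\E\to0$ as $t\to\pm\infty$. Hence \eqref{wr} yields
\begin{equation}\label{orth}
\iint(P_1^\rho-P_2^\rho)\phi_1\phi_2\,dx\,dt=0.
\end{equation}

The incoming wave of $\phi_j$ is $q_\rho$, so Duhamel's formula gives
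\[
\|\phi_j-q_\rho\|_{L_t^\infty L_x^2}\leq\tfrac12\|\phi_j-q_\rho\|_{L_t^\infty L_x^2}+\|P_j^\rho q_\rho\|_{L_t^1H_x^{-1}}.
\]
We claim that the last term tends to zero. We may replace $P_j^\rho$ by $P_j$. For fixed $t$, the function $P_j(t)q_\rho(t)$ tends to zero in $H^{-1}$. This follows from \eqref{probe} and the fact that $e^{\pm i\rho x}G\to0$ in $H^{-1}$ for every $G\in L^2$. Dominated convergence in $t$ proves the claim.

We may therefore replace $\phi_1\phi_2$ by $q_\rho^2$ in the limit of \eqref{orth}. By \eqref{probe}, the Riemann--Lebesgue lemma, and dominated convergence,
\[
\int_\R\chi(y)^2\int_\R(P_1-P_2)(t,t+y)\,dt\,dy=0.
\]
The inner integral is a bounded continuous function of $y$, because $P_j$ is continuous and belongs to $L_t^1L_x^\infty$. We conclude by letting $\chi^2$ run through an approximate identity.
\end{proof}

\begin{theorem}\label{T:1small} Let $d=1$, and define $J_E$ by \eqref{JE} using $F_2$. For all sufficiently small $E>0$, the following are equivalent:
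\begin{itemize}
\item[(i)] $S_1v=S_2v$ for all free waves $v$ with $\frac12\|v\|_\E^2\leq E$;
\item[(ii)] $F_1=F_2$ on $J_E$.
\end{itemize}
\end{theorem}

\begin{proof} We may assume that both nonlinearities satisfy \eqref{cut}. If (ii) holds, then by \eqref{bog} every solution of the second equation with energy at most $E$ also solves the first. This gives (i).

Now assume (i), and set
\[
m=\sup_{s\in J_E\setminus\{0\}}\frac{|D(s)|}{|s|^5}<\infty.
\]
The constants below are independent of $E$, $b$, and $m$. Fix $b\neq0$ with $2W(b)<E$. Let $u_2$ be the solution given by Proposition~\ref{P:ray} for $F_2$, and let $v$ be its incoming wave. Then $\frac12\|v\|_\E^2\leq2W(b)<E$, so $S_1=S_2$ near $v$. Let $u_1$ be the solution with nonlinearity $F_1$ and incoming wave $v$. Theorem~\ref{T:small} gives $\|u_j\|_Y\lesssim|b|$.

The key point is that $u_2$ takes values in $J_E$, by \eqref{bog}. Consequently,
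\[
\|D(u_2)\|_{L_t^1L_x^2}\leq m\|u_2\|_{L_t^4L_x^\infty}^4\|u_2\|_{L_t^\infty L_x^2}\lesssim m|b|^5.
\]
The difference $w=u_1-u_2$ has zero incoming wave and solves
\[
(\Box+1)w=-[F_1(u_1)-F_1(u_2)]-D(u_2).
\]
By \eqref{str} and \eqref{nl}, we have $\|w\|_Y\lesssim|b|^4\|w\|_Y+m|b|^5$, and so $\|w\|_Y\lesssim m|b|^5$.

Recall that $u_2(t,t)=f_b(t)$. Proposition~\ref{P:xray} shows that
\[
I(b):=\int_\R D'(f_b(t))\,dt=-\int_\R\bigl[F_1'(u_1)-F_1'(u_2)\bigr](t,t)\,dt.
\]
By \eqref{Fprime} and H\"older's inequality in $t$,
\begin{equation}\label{Ib}
|I(b)|\lesssim(\|u_1\|_X+\|u_2\|_X)^3\|w\|_X\lesssim m|b|^8.
\end{equation}

For $b>0$, the substitution $s=f_b(t)$ gives $I(b)=2\int_0^bD'(s)h(s)^{-1}\,ds$. Thus $2D'=hI'$, and an integration by parts yields
\[
2D(b)=h(b)I(b)-\int_0^bh'(s)I(s)\,ds.
\]
Applying \eqref{Ib} at every $s\in(0,b]$, we obtain $|D(b)|\lesssim m|b|^9$. The case $b<0$ is the same. Since $|b|\lesssim\sqrt E$, we may divide by $|b|^5$ and take the supremum to find $m\lesssim E^2m$. For small $E$ this forces $m=0$.
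\end{proof}

In particular, small energies cannot determine all of $F$ when $d=1$. The data of Theorem~\ref{T:boosted} supply the missing information.

\begin{theorem}\label{T:1all} Let $d=1$. If $S_1=S_2$ on the intersection of their domains, then $F_1=F_2$ on $\R$.
\end{theorem}

\begin{proof} By Theorem~\ref{T:1small}, $D$ vanishes near zero. It therefore suffices to prove the following claim. For each $L>0$ there is $\delta_0(L)\in(0,\frac12)$ such that if $0<A\leq L$ and $D=0$ on $[-A,A]$, then
\[
D=0\qtq{on}[-A-2\delta,A+2\delta],\qtq{where}\delta=\min\{\tfrac A{10},\delta_0(L)\}.
\]

Set $B=A-4\delta$, and let $v_0$ satisfy \eqref{v0} with $\eps=\delta$. For $r,r'\in(0,3\delta]$ and small $\lambda>0$, define
\[
v=v_0+r\,p(\alpha/\lambda,\lambda\beta)+r'\,p(\lambda\alpha,\beta/\lambda).
\]
Then $\|v\|_{L^\infty_{t,x}}\leq L+1$ and $\|v\|_{L^5_{t,x}}\lesssim\delta$, uniformly in $\lambda$. Choose $K$ so that $|p|\leq\frac16$ outside $[-K,K]^2$, and let
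\[
Q=\{|\alpha|\leq K\lambda,\ |\beta|\leq K\lambda\}\subset\{|t|\leq2K\lambda,\ |x|\leq2K\lambda\}.
\]
Outside $Q$, one of the two boosted copies of $p$ is at most $\frac16$ in modulus. Hence $|v|\leq B+\frac72\delta$ there.

Let $u_j$ be the solution with nonlinearity $F_j$ that has the Cauchy data of $v$ at time $t_0=-2K\lambda$. If $\delta_0(L)$ is small, Theorem~\ref{T:boosted} shows that both are scattering solutions and that $|u_j-v|\leq C_L\delta^5\leq\frac\delta2$. Thus $|u_2|\leq A$ outside $Q$, so $D(u_2)$ is supported in $Q$. The formula $u_j-v=-\mathcal{D}F_j(u_j)$ also gives
\begin{equation}\label{local}
|u_j-v|\lesssim_L\lambda^2\qtq{for}|t|\leq2K\lambda.
\end{equation}

The difference $w=u_1-u_2$ solves
\begin{equation}\label{weq}
(\Box+1+P)w=-D(u_2),\qquad P=\int_0^1F_1'(u_2+\theta w)\,d\theta.
\end{equation}
Here $P\in L_t^1L_x^\infty$, and $P$ is bounded uniformly in $\lambda$. Since $w$ has zero Cauchy data at $t_0$, it vanishes for $t\leq t_0$. Thus $u_1$ and $u_2$ have the same incoming wave, which lies in both domains. By hypothesis, $\|w(t)\|_\E\to0$ as $t\to+\infty$. The equation \eqref{weq} is homogeneous for $t\geq2K\lambda$, so Gronwall's inequality shows that $w$ vanishes there as well. By finite speed of propagation, $w$ is supported in $\{|t|\leq2K\lambda,\ |x|\leq6K\lambda\}$.

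We now integrate \eqref{weq} over $\R^2$. As $w$ has compact support, $\Box w$ contributes nothing, and \eqref{local} gives
\[
\iint_QD(u_2)\,d\alpha\,d\beta=-\iint(1+P)w\,d\alpha\,d\beta=O(\lambda^4).
\]
On the other hand, \eqref{local} and Lemma~\ref{L:p} show that as $\lambda\to0$,
\[
u_2(\lambda\alpha,\lambda\beta)\to B+re^{-|\alpha|}+r'e^{-|\beta|}\qtq{uniformly on}[-K,K]^2,
\]
where $u_2$ is written in null coordinates. Outside this square, the limiting function takes values in $[B,A]$, where $D$ vanishes. Dividing by $\lambda^2$ and passing to the limit, we obtain
\[
0=\iint_{\R^2}D(B+re^{-|\alpha|}+r'e^{-|\beta|})\,d\alpha\,d\beta=4\int_0^r\int_0^{r'}D(B+s+s')\,\frac{ds'\,ds}{s's}.
\]
The last integrand vanishes unless $s,s'\geq\delta$, so it is continuous. Differentiating in $r$ and $r'$, we find $D(B+r+r')=0$ for all $r,r'\in(0,3\delta)$. Hence $D=0$ on $[A,A+2\delta]$. The same argument with $-v$ in place of $v$ treats $[-A-2\delta,-A]$, and the claim follows.
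\end{proof}

\subsection{Cases not covered} We have not treated $d\geq4$. There $a_0\leq2$, and our proof that the null-plane integrals decay in Theorem~\ref{T:23} breaks down.

For $d=1$, the proof of Theorem~\ref{T:1small} relies on energy conservation and on the Lorentz invariance of the equation, so it does not apply when $F$ depends on $(t,x)$. It also needs $F'(u)\in L_t^1L_x^\infty$. This excludes long-range models such as the $\phi^4$ and sine-Gordon equations, for which $S$ must be replaced by a modified scattering map. We do not know whether that map determines a general nonlinearity.

\end{document}
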